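# Queries Do Not Help Tolerant Testers of Convexity in Fixed Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to polylogarithmic factors, the number of queries needed to approximate the distance from a set in $\mathbb R^d$ to convexity, for every fixed $d\ge4$. For additive error $\varepsilon$, the answer is $\varepsilon^{-(d+1)/2}$. It holds under the uniform distribution on a cube, the Gaussian distribution, and every other distribution with a log-concave density.

The upper bound follows from known uniform convergence results and uses only random samples. Our contribution is the lower bound, which applies to adaptive algorithms with two-sided error. To our knowledge, the best previous lower bound in this regime was $\Omega(\varepsilon^{-2})$. It follows that estimating the distance to convexity is essentially as hard as finding a nearly closest convex set, and that membership queries give no polynomial advantage for either task.

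The proof nests a gadget inside itself $O(\log\log(1/\varepsilon))$ times. The gadget forces a convex surface to choose one of many parallel layers, and then an independent set of a prescribed graph within that layer.

## 1 Introduction

Convexity is one of the first geometric properties studied in property testing [Ras03, RV04]. The input is a set $F\subseteq\mathbb R^d$, or a $d$-dimensional black-and-white image, and the algorithm may inspect only a few of its points. Since measured data is rarely exactly convex, one would like to know how far $F$ is from the nearest convex set. This is the problem of distance approximation, which is equivalent to tolerant testing [PRR06].

One solution is to draw random points and report the error of the convex set that fits them best. For $d\ge4$, this achieves additive error $\varepsilon$ with $O(\varepsilon^{-(d+1)/2})$ samples. The method looks wasteful in two ways. It learns an entire convex set when only one number is requested, and almost all of its samples land far from the boundary of that set. An algorithm that chooses its own queries could hope to locate the boundary and inspect a small part of it. Whether this is possible has remained open, and the known bounds do not even show that the exponent must grow with $d$.

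**Our results.** We show that random sampling is optimal up to polylogarithmic factors.

**Theorem 1.1.** *Fix $d\ge4$ and a distribution on $\mathbb R^d$ with a log-concave density. Approximating the distance to convexity within $\varepsilon$ has adaptive query complexity $\widetilde\Theta(\varepsilon^{-(d+1)/2})$. The same holds for proper agnostic learning of convex sets.*

The lower bound needs only a density that is bounded away from zero on some ball. It also holds for images on sufficiently large grids $[n]^d$. Table 1 shows that, for the uniform distribution, the exponent is now known in every dimension $d\ge2$.

| Dimension | Lower bound (adaptive queries) | Upper bound (random samples) |
|---|---|---|
| $d=2,3$ | $\Omega(\varepsilon^{-2})$ | $\widetilde O(\varepsilon^{-2})$ [BMR16, Dud14] |
| $d\ge4$, previously | $\Omega(\varepsilon^{-2})$ | $O(\varepsilon^{-(d+1)/2})$, from [KDR19] |
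| $d\ge4$, this paper | $\varepsilon^{-(d+1)/2}/\operatorname{polylog}(1/\varepsilon)$ | |

*Table 1: Distance approximation to convexity under the uniform distribution on a cube. The bound $\Omega(\varepsilon^{-2})$ comes from estimating the bias of a coin.*

The exponent has a geometric meaning. A region of constant volume holds about $\varepsilon^{-(d+1)/2}$ disjoint curved cells of width $\sqrt\varepsilon$ and thickness $\varepsilon$. We hide one bit in each cell and force the algorithm to read all but a polylogarithmic factor of that many bits.

The difficulty is that convexity is a local condition. If the cells influence the distance independently, then sampling a few of them suffices. We make them interact by placing obstacles that a good convex surface must avoid. The obstacles can encode an arbitrary graph, but they need much more room than the cells they control. We therefore proceed recursively, so that coarse obstacles control whole groups of fine cells. Each level of the recursion loses only a constant factor, and there are only doubly logarithmically many levels.

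**Comparison to other related work.** In the plane, $\widetilde O(\varepsilon^{-2})$ samples suffice [BMR16]. Harms and Yoshida [HY22] gave a distance approximator with $O(\varepsilon^{-2}(3d/\varepsilon)^d)$ samples for product distributions. The sharper bound in Table 1 follows from a theorem of Kur, Dagan and Rakhlin [KDR19]; see Section 5. For learning, the metric entropy of convex sets [Bro76, Dud14] gives a query lower bound of $\Omega(\varepsilon^{-(d-1)/2})$. That argument says nothing about estimating a single number.

Black, Blais and Harms [BBH24, Question 1.15] asked whether queries can improve on sample-based convexity testers under the Gaussian distribution. Their focus is on standard testing in growing dimension. Theorem 1.1 answers the tolerant, fixed-dimension version of the question in the negative. Chen et al. [CDNSW25] proved that nonadaptive tolerant testers need $2^{\Omega(d^{1/4})}$ queries for constant $\varepsilon$, which is a different regime. Cornelissen, Apers and Gribling [CAG25] study membership queries in fixed dimension when the input is promised to be convex.

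Several of our ingredients are known. Packing small caps on a curved surface is the classical way to produce many convex sets [Bro76, Dud14]. Independent set problems have been encoded in convex polytopes to prove NP-hardness [GKW13, ALP22]. Our graph is the conflict graph of Feige et al. [FGLSS96], applied to the sparse linear systems of Bogdanov, Obata and Trevisan [BOT02]. Analyzing a formula one level at a time is a standard approach to decision tree lower bounds; see, for example, [SW86]. The new part is a geometric gadget that can be nested while losing only a constant factor in volume.

**Open questions.** We do not know whether a polylogarithmic saving over sampling is possible. Our lower bound is for an additive gap, and it leaves open the complexity of approximating a small distance within a constant factor. It also does not cover improper learning.

**Organization.** Section 2 contains definitions. Section 3 proves a query lower bound for a combinatorial problem, and Section 4 reduces that problem to convexity. Section 5 derives the matching upper bound.

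## 2 Definitions and Notation

Throughout, $d\ge4$ is fixed and $k=d-1$. We write points of $\mathbb R^d$ as pairs $(x,y)$ with $x\in\mathbb R^k$. Let $Q=[-1,1]^k$ and $[n]=\{1,\dots,n\}$. The Euclidean norm is $|\cdot|$, and $B(x,\rho)$ is a closed ball. We write $t_+=\max(t,0)$.

**Distance to convexity.** Let $\mathcal D$ be a known distribution on $\mathbb R^d$ with density $f$. We call $\mathcal D$ *locally positive* if $f$ is bounded away from zero on some ball. Every log-concave density is locally positive. For a measurable set $F$, let
$$\operatorname{dist}(F)=\inf\{\mathcal D(F\triangle K):K\subseteq\mathbb R^d\text{ convex}\}.$$

**Computational tasks.** Each of the following algorithms must succeed with probability at least $2/3$.

- An *$(\varepsilon_1,\varepsilon_2)$-tolerant tester* accepts if $\operatorname{dist}(F)\le\varepsilon_1$ and rejects if $\operatorname{dist}(F)\ge\varepsilon_2$.
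- An *$\varepsilon$-additive distance approximator* outputs a number within $\varepsilon$ of $\operatorname{dist}(F)$.
- A *proper agnostic learner* with accuracy $\varepsilon$ outputs a convex $K$ with $\mathcal D(F\triangle K)\le\operatorname{dist}(F)+\varepsilon$.

**Access to the input.** A query asks whether a chosen point belongs to $F$, and may depend on earlier answers. Since $\mathcal D$ is known, a labeled sample can be simulated with one query.

**Semiconvex functions.** A function $u$ on a convex subset of $\mathbb R^k$ is *semiconvex* if $u(x)+|x|^2$ is convex. Equivalently, for $\lambda\in[0,1]$,
$$u((1-\lambda)x+\lambda x')\le(1-\lambda)u(x)+\lambda u(x')+\lambda(1-\lambda)|x-x'|^2.\tag{1}$$
Constants and the functions $t-|x-z|^2$ are semiconvex. Semiconvexity is preserved by suprema and by the rescaling $u\mapsto s^{-2}(u(x_0+s\,\cdot)-y_0)$.

**Proposition 2.1.** *If $u$ is semiconvex and $|u-y_0|\le h$ on $B(x_0,3\rho)$, then $u$ is $(h/\rho+2\rho)$-Lipschitz on $B(x_0,\rho)$.*

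*Proof.* Take distinct $x,x'\in B(x_0,\rho)$ and let $t=|x-x'|$. The point $x''=x'+2\rho(x'-x)/t$ lies in $B(x_0,3\rho)$. Apply (1) to $x$ and $x''$ with $\lambda=t/(t+2\rho)$. This gives
$$u(x')-u(x)\le\lambda\,(u(x'')-u(x))+2\rho t\le(h/\rho+2\rho)\,t.\qquad\square$$

## 3 A Nested Independent Set Problem

Fix integers $m_1,\dots,m_\ell$. Put $n_j=m_j^k$, $r_j=m_j^2$ and $M_j=m_1\cdots m_j$, with $M_0=1$. For each $j$, let $\mathcal H_j$ be a graph on $[n_j]$.

**Definition 3.1 (Nested inputs).** An input of depth $0$ is a bit $\xi$, and its value is $\Phi(\xi)=\xi$. An input $\xi$ of depth $j$ is an array of inputs $\xi_{a,i}$ of depth $j-1$, indexed by $a\in[r_j]$ and $i\in[n_j]$. Its value is
$$\Phi(\xi)=\max_{a\in[r_j]}\ \max_{S\text{ independent in }\mathcal H_j}\ \sum_{i\in S}\Phi(\xi_{a,i}).$$

An input of depth $\ell$ has $M_\ell^{k+2}$ bits. We show that estimating its value requires reading a fraction $2^{-O(\ell)}$ of them.

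**Theorem 3.2.** *There are absolute constants $m_0\ge2$ and $c_0>0$ with the following property. For all $m_1,\dots,m_\ell\ge m_0$, there are graphs $\mathcal H_j$, a number $P\ge c_0^\ell M_\ell^k$, and distributions $\mathcal Y_0,\mathcal Y_1$ on inputs of depth $\ell$ such that:*

1. *$\Phi=P$ on the support of $\mathcal Y_1$, and $\Phi\le(1-8^{-\ell})P$ on the support of $\mathcal Y_0$.*
2. *If an algorithm adaptively reads at most $q$ bits, then its acceptance probabilities under $\mathcal Y_0$ and $\mathcal Y_1$ differ by at most $q/(c_0^\ell M_\ell^{k+2})$.*

*Proof.* We first handle a single level. The next lemma combines constructions from [BOT02] and [FGLSS96].

**Lemma 3.3.** *For every sufficiently large $n$, there are a graph on $[n]$, integers $N\ge t\ge10^{-7}n$, and distributions $\mu_0,\mu_1$ on labelings $[n]\to\{0,1\}$ such that:*

1. *Every independent set has at most $N$ vertices.*
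2. *Under $\mu_1$, there is always an independent set of $N$ vertices labeled $1$.*
3. *Under $\mu_0$, every independent set has at most $7N/8$ vertices labeled $1$.*
4. *The labels of any $t$ vertices have the same joint distribution under $\mu_0$ and $\mu_1$.*

*Proof.* Let $\nu=\lfloor n/32\rfloor$, $N=4\nu$ and $t=\lfloor\nu/40000\rfloor$. Choose an $N\times\nu$ matrix $A$ over $\mathbb F_2$ whose rows are independent sums of three uniformly random standard basis vectors. A given set of $l$ rows sums to zero only if its $3l$ random indices split into equal pairs. This has probability at most $(3l/\nu)^{3l/2}$. Since
$$\sum_{l=1}^t\Big(\frac{eN}{l}\Big)^l\Big(\frac{3l}{\nu}\Big)^{3l/2}\le\sum_{l=1}^t\big(57\sqrt{l/\nu}\big)^l<1,$$
we can fix $A$ so that any $t$ rows are linearly independent. The image of $A$ has at most $2^{N/4}$ vectors, and a Hamming ball of radius $N/8$ has at most $2^{0.55N}$. So some $\sigma^*\in\mathbb F_2^N$ has distance more than $N/8$ from the image.

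Create a vertex $(e,\tau)$ for each row $e$ and each assignment $\tau$ to the one or three variables in its support. Join two vertices if their assignments disagree on a variable. This uses at most $8N\le n$ vertices. Pad the graph with vertices that are adjacent to all others and are always labeled $0$. An independent set either is a single padding vertex or has at most one vertex per row, which proves item 1.

To sample $\mu_b$, choose $z\in\mathbb F_2^\nu$ uniformly and put $\sigma=Az+(1-b)\sigma^*$. Label $(e,\tau)$ by $1$ exactly when the parity of $\tau$ is $\sigma_e$. For $b=1$, the restrictions of $z$ give the set required in item 2. For $b=0$, the assignments in an independent set extend to a vector $z'$. Then $A(z+z')$ agrees with $\sigma^*$ on every row that contributes a vertex labeled $1$, which proves item 3. Finally, any $t$ coordinates of $\sigma$ are uniform for both values of $b$, which proves item 4. $\square$

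Let $m_0$ be large enough for Lemma 3.3 to apply to all $n\ge m_0$. Let $\mathcal H_j$, $N_j$ and $t_j$ be given by the lemma for $n=n_j$. Put $P_j=N_1\cdots N_j$, $P=P_\ell$ and $c_0=10^{-7}/4$.

**The hard distributions.** View an input as the leaves of a tree. A *choice node* of depth $j\ge1$ has $r_j$ children, called *code nodes*. Each of these has $n_j$ children, which are nodes of depth $j-1$. Nodes of depth $0$ are leaves.

To sample $\mathcal Y_b$, label the root by $b$ and proceed downward with independent random choices:

- A choice node picks a uniformly random *special child* and passes its own label to that child. Its other children get label $0$.
- A code node with label $b'$ labels its children according to $\mu_{b'}$.

The input $\xi$ consists of the labels of the leaves.

**The gap.** By induction, a node of depth $j$ has value $P_j$ if its label is $1$, and value at most $(1-8^{-j})P_j$ if its label is $0$. This is clear for leaves. For label $1$, it follows from items 1 and 2 of Lemma 3.3. For label $0$, items 1 and 3 bound the value by
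$$N_j\,(1-8^{-(j-1)})P_{j-1}+\tfrac78N_j\,8^{-(j-1)}P_{j-1}=(1-8^{-j})P_j.$$
This proves the first part of the theorem.

**Indistinguishability.** We may assume that the algorithm is deterministic. Let $J$ list the special children of all choice nodes. Given $J$ and a set $X$ of leaves, call a node *open* according to the following rules, and *closed* otherwise:

- A leaf is open if it lies in $X$.
- A choice node is open if its special child is open.
- A code node with $n_j$ children is open if more than $t_j$ of them are open.

**Claim 3.4.** *Fix $X$ and $J$, and let $v$ be closed.*

1. *The distribution of the labels of the leaves in $X$ below $v$ does not depend on the label given to $v$.*
2. *If $v$ is a choice node, then making a different closed child special does not change the distribution of $\xi|_X$.*

*Proof.* We use induction from the leaves, where there is nothing to prove. Given the labels of the children of $v$, their subtrees are independent. By induction, the labels of the closed children have no effect on the leaves in $X$. If $v$ is a code node, it has at most $t_j$ open children, and item 4 of Lemma 3.3 applies. If $v$ is a choice node, all of its open children have label $0$, whichever closed child is special and whatever the label of $v$ is. Both statements follow. $\square$

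Now let $X$ be the set of leaves read so far, and fix the label of the root.

**Claim 3.5.** *Let $v$ be a choice node with $r$ children, of which $O_v$ are open when the algorithm stops. Then $\Pr[v\text{ is open at the end}]\le\frac4r\,\mathbb E\,O_v$.*

*Proof.* Let $E_l$ be the event that the $l$-th query opens a new child of $v$ at a time when fewer than $r/2$ of its children are open. This event and the identity of the new child are determined by the first $l-1$ answers and by the entries of $J$ other than $J_v$.

Condition on such data for which $E_l$ holds. By Claim 3.4, the answers are equally likely for every choice of $J_v$ among the more than $r/2$ closed children. Hence the new child is special with conditional probability at most $2/r$. Summing over $l$, the probability that $v$ opens in this way is at most $\frac2r\mathbb E\,O_v$.

If $v$ opens in any other way, then $O_v\ge r/2$. By Markov's inequality, this also has probability at most $\frac2r\mathbb E\,O_v$. $\square$

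An open code node has more than $t_j$ open children, and at most $q$ leaves are open. Applying Claim 3.5 at each level gives
$$\Pr[\text{the root is open}]\le q\prod_{j=1}^\ell\frac4{r_jt_j}\le\frac{q}{c_0^\ell M_\ell^{k+2}}.$$
By Claim 3.4, every pair consisting of $J$ and a transcript that leaves the root closed has the same probability under $\mathcal Y_0$ and $\mathcal Y_1$. This completes the proof of Theorem 3.2. $\square$

## 4 A Lower Bound for Distance Approximation to the Nearest Convex Set

**Theorem 4.1.** *For every $d\ge4$ there is a constant $C$ with the following property. Let $\mathcal D$ be locally positive and let $\varepsilon$ be sufficiently small. Then there is an $\varepsilon_1$ such that distinguishing $\operatorname{dist}(F)\le\varepsilon_1$ from $\operatorname{dist}(F)\ge\varepsilon_1+8\varepsilon$, with success probability $3/5$, requires at least*
$$\varepsilon^{-(d+1)/2}\big/\log^C(1/\varepsilon)$$
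*queries.*

The proof occupies the rest of this section. After subtracting a paraboloid, the lower boundary of a convex set becomes the graph of a semiconvex function. Section 4.1 designs obstacles for such graphs. Section 4.2 builds a reward function whose optimum is proportional to $\Phi(\xi)$. Section 4.3 turns that function into a set, and Section 4.4 chooses the parameters.

We use one class of functions for upper bounds on the reward and a smaller class for constructions.

**Definition 4.2.** Let $L=400k^3$. A function $u:Q\to\mathbb R$ is *admissible* if it is semiconvex and $L$-Lipschitz. A function $u:\mathbb R^k\to[0,1]$ is *regular* if it is semiconvex, $1$-Lipschitz, and zero outside $\frac34Q$.

### 4.1 The gadget

Fix $m\ge2$ and a graph $\mathcal H$ on $[n]$, where $n=m^k$. Put
$$r=m^2,\qquad \rho=\frac1{64m},\qquad s=\frac{\rho}{100k},\qquad \beta=\Big(\frac{\rho}{10kn}\Big)^2,\qquad W=\tfrac12Q.$$
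Let $x_1,\dots,x_n$ be the points of $8\rho\cdot\{0,\dots,m-1\}^k$. They lie in $[0,\frac18]^k$. Let $y_a=4a\rho^2$ for $a\in[r]$, so that $y_a\le2^{-10}$.

**Definition 4.3 (Cells).** The *cell* $(a,i)$ is the box $(x_i+sQ)\times[y_a-s^2,y_a+s^2]$. We say that it lies in *layer* $a$. The restriction of a function $u$ to this cell is
$$u_{a,i}(x)=s^{-2}\big(u(x_i+sx)-y_a\big),\qquad x\in Q.$$

The cells are pairwise disjoint. We next connect each center $x_i$ to the sphere of radius $\rho$ around every other center. This is the step that requires $k\ge3$.

**Claim 4.4.** *There are compact connected sets $\Gamma_1,\dots,\Gamma_n\subset W$ with $x_i\in\Gamma_i$ such that, for all $i\ne j$:*

1. *the distance from $x_j$ to $\Gamma_i$ is exactly $\rho$;*
2. *the distance from $\Gamma_i$ to $\Gamma_j$ is at least $\sqrt\beta$.*

*Proof.* Let $\varphi_i=\frac12+\frac i{2n}$. Define a unit vector $\omega_i$ and an offset $o_i$ by
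$$\omega_i=\Big(0,\ \cos\varphi_i,\ \frac{\sin\varphi_i}{\sqrt{k-2}},\dots,\frac{\sin\varphi_i}{\sqrt{k-2}}\Big),\qquad o_i=\rho\big((1+\varphi_i)e_1+\omega_i\big).$$
All coordinates of $o_i$ lie in $(0,2\rho]$. Let $\Gamma_i^\circ$ be the union of all axis-parallel lines through the points $x_j+o_i$, $j\in[n]$, intersected with $W$. This set is connected, and it contains $x_j+\rho\omega_i$ for every $j$. Obtain $\Gamma_i$ by adding the *spoke* from $x_i$ to $x_i+\rho\omega_i$.

On a line of $\Gamma_i^\circ$ parallel to $e_1$, the last $k-1$ coordinates agree modulo $8\rho$ with those of $\rho\omega_i$. On every other line, the first coordinate is congruent to a number in $[\rho,2\rho]$. Thus $\Gamma_i^\circ$ has distance exactly $\rho$ from every center, including $x_i$. The spoke lies in $B(x_i,\rho)$, so item 1 follows.

On $[\frac12,1]$, both sine and cosine exceed $0.47$. Hence, for $i\ne j$, the offsets $o_i$ and $o_j$ differ in every coordinate by at least $\rho/(5n\sqrt k)\ge2\sqrt\beta$, also modulo $8\rho$. Since $k\ge3$, any two axis-parallel lines have a coordinate that is constant on both. Therefore $\Gamma_i^\circ$ and $\Gamma_j^\circ$ are at distance at least $2\sqrt\beta$.

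A point of the $i$-th spoke at distance $t$ from its outer end has distance at least $\max(t,2\sqrt\beta-t)\ge\sqrt\beta$ from $\Gamma_j^\circ$. Different spokes are at distance at least $6\rho$. This proves item 2. $\square$

For $i\neq j$, fix $p_{ij}\in\Gamma_i$ with $|p_{ij}-x_j|=\rho$. Let $p'_{ij}$ be the point on the segment from $p_{ij}$ to $x_j$ at distance $\zeta=\beta/(2\rho)$ from $p_{ij}$. Note that $\zeta^2\le\beta/5$. Put
$$g_i(x)=\rho^2-|x-x_i|^2,\qquad w_i(x)=\tfrac1{10}\max(\beta,g_i(x)).$$

**Definition 4.5 (Obstacles).** The set $Z\subset W\times\mathbb R$ is the union, over all $a\in[r]$, of:

- the two *walls* $W\times\{y_a\pm2\rho^2\}$;
- for every $i$, the *wire* $\{(x,\,y_a+w_i(x)):x\in\Gamma_i\}$;
- for every edge $ij$ of $\mathcal H$ with $i<j$, the *pin* $\{p'_{ij}\}\times[y_a-2\rho^2,\ y_a+0.7\beta]$.

The walls confine a surface to one layer. A surface that visits cell $i$ passes below the whole $i$-th wire. To clear the pin next to a neighbor $j$, it must then rise steeply, and semiconvexity carries it over cell $j$.

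**Lemma 4.6.** *Let $u$ be admissible, and suppose that its graph avoids $Z$. Then the cells met by the graph lie in one layer, their indices form an independent set of $\mathcal H$, and the restrictions of $u$ to these cells are admissible.*

*Proof.* Suppose the graph meets cell $(a,i)$. Since it avoids the walls and $W$ is connected, $|u-y_a|<2\rho^2$ on all of $W$. So it meets no cell of another layer. By Proposition 2.1, $u$ is $4\rho$-Lipschitz on $B(x_i,\rho)$. Thus $u_{a,i}$ has Lipschitz constant at most $4\rho/s=400k$ and is admissible. Moreover,
$$u(x_i)-y_a\le s^2+4\rho\sqrt k\,s<\rho^2/10=w_i(x_i).\tag{2}$$

Suppose the graph also meets cell $(a,j)$, where $ij$ is an edge and $i<j$. The continuous function $u-y_a-w_i$ has no zero on the connected set $\Gamma_i$, and it is negative at $x_i$ by (2). Hence
$$u(p_{ij})-y_a<w_i(p_{ij})=\beta/10.$$
Apply (1) to $p_{ij}$ and $x_j$ with $\lambda=\zeta/\rho=\beta/(2\rho^2)$, and use (2) for $j$. This gives
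$$u(p'_{ij})-y_a\le\frac\beta{10}+\lambda\frac{\rho^2}{10}+\lambda\rho^2=0.65\beta.$$
Since also $u(p'_{ij})-y_a>-2\rho^2$, the graph meets a pin. This is a contradiction. $\square$

Conversely, every layer and every independent set can be realized with room to spare. Put $\delta=\beta/20$.

**Lemma 4.7.** *Let $a\in[r]$, let $S$ be independent in $\mathcal H$, and let $u_i$ be a regular function for each $i\in S$. There is a regular function $u$ such that $u_{a,i}=u_i$ on $Q$ for all $i\in S$. Its graph meets no other cell and has distance at least $\delta$ from $Z$.*

*Proof.* Write $\operatorname{d}(x,E)$ for the Euclidean distance from $x$ to a set $E$. Let $u^0$ be the maximum of $0$, of $y_a-\operatorname{d}(x,W)^2$, and of the functions
$$y_a+g_i(x)\quad\text{and}\quad y_a+\beta-\operatorname{d}(x,\Gamma_i)^2\qquad(i\notin S).$$
Then $u^0$ is a supremum of functions $(t-|x-z|^2)_+$ with $z\in W$ and $t\le\frac1{16}$. Hence it is regular.

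For $i\in S$, item 1 of Claim 4.4 and the inequality $\rho-\sqrt k\,s\ge\sqrt\beta$ show that $u^0=y_a$ on $x_i+sQ$. Define
$$u(x)=u^0(x)+\sum_{i\in S}s^2\,u_i\big((x-x_i)/s\big).$$
The $i$-th summand vanishes outside $x_i+\frac34sQ$. Thus, near every point, $u$ agrees either with $u^0$ or with a rescaled copy of one $u_i$. Convexity and the Lipschitz condition are local, so $u$ is regular. Its restrictions to the cells $(a,i)$, $i\in S$, are as required.

On $W$ we have $y_a\le u\le y_a+\rho^2$, so the graph misses the cells of other layers. For $i\notin S$, we have $u-y_a\ge\rho^2-ks^2>s^2$ on $x_i+sQ$, so it misses cell $(a,i)$.

We claim that $|u(x)-y|\ge\beta/10$ for every $(x,y)\in Z$. For the walls, and for wires and pins of other layers, the difference is at least $\rho^2$. Three cases remain in layer $a$.

- *The wire of some $i\notin S$.* On $\Gamma_i$ we have $u-y_a\ge\max(\beta,g_i)=10w_i$, and $w_i\ge\beta/10$.
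- *The wire of some $i\in S$.* By Claim 4.4, $u^0=y_a$ on $\Gamma_i$, and $\Gamma_i$ misses $x_j+sQ$ for $j\ne i$. So $u=y_a$ on $\Gamma_i$ outside $x_i+sQ$. Inside that cube, $u-y_a\le s^2$, while $w_i\ge(\rho^2-ks^2)/10\ge s^2+\beta/10$.
- *The pin of an edge $ij$.* At least one of $i,j$ lies outside $S$. Now $\operatorname{d}(p'_{ij},\Gamma_i)\le\zeta$ and $g_j(p'_{ij})=\beta-\zeta^2$. In either case, $u(p'_{ij})-y_a\ge\beta-\zeta^2\ge0.8\beta$.

This proves the claim. Since $u$ is $1$-Lipschitz, its graph has Euclidean distance at least $\beta/20$ from $Z$. $\square$

We enforce the obstacles by the penalty
$$\pi(x,y)=\big(\delta-\operatorname{d}((x,y),Z)\big)_+.$$

**Claim 4.8.** *There is a constant $c_1=c_1(d)>0$ such that every admissible $u$ whose graph meets $Z$ satisfies*
$$\int_Q\pi(x,u(x))\,dx\ge c_1m^{-2d^2}.$$

*Proof.* Suppose $(x_0,u(x_0))\in Z$. On $B(x_0,\delta/(4L))\subset Q$, the graph is within $\delta/2$ of $Z$. So the integral is at least a constant times $\delta^{d}$. Finally, $\delta$ is a constant multiple of $m^{-2d}$. $\square$

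### 4.2 Nesting the gadget

Take integers $m_1,\dots,m_\ell$ satisfying
$$m_0\le m_j\le m_0\,M_{j-1}^{1/d^2},\tag{3}$$
and the graphs $\mathcal H_j$ from Theorem 3.2. Let $\alpha=2^{-k}\min(1,\,c_1m_0^{-2d^2})$.

**Definition 4.9 (Reward functions).** For a bit $\xi$, let $G^\xi(x,y)=\alpha\xi(1-|y|)_+$ if $x\in Q$, and let $G^\xi(x,y)=0$ otherwise. For an input $\xi$ of depth $j\ge1$, use the gadget with $m=m_j$ and $\mathcal H=\mathcal H_j$, and put
$$G^\xi(x,y)=-\pi(x,y)+\sum_{a,i}s^2\,G^{\xi_{a,i}}\Big(\frac{x-x_i}{s},\ \frac{y-y_a}{s^2}\Big).$$
The *reward* of a function $u$ is $V^\xi(u)=\int_QG^\xi(x,u(x))\,dx$.

The cells are disjoint and $s\le1/m_j$. Induction therefore gives the following properties at depth $j$:

- $G^\xi$ vanishes outside $Q\times(-1,1)$, and $-1\le G^\xi\le\alpha M_j^{-2}$.
- $G^\xi$ is $(j+1)$-Lipschitz in $y$.
- Each value $G^\xi(x,y)$ depends on at most one bit of $\xi$, whose position is determined by $(x,y)$.

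Let $s_j=1/(6400km_j)$ be the value of $s$ at depth $j$, and put $\kappa_j=2^k\alpha\,(s_1\cdots s_j)^{k+2}$.

**Lemma 4.10.** *Let $\xi$ have depth $j$. Every admissible $u$ satisfies $V^\xi(u)\le\kappa_j\Phi(\xi)$, and some regular $u$ attains equality.*

*Proof.* For $j=0$ the bound is clear, and $u=0$ attains it. For $j\ge1$, a change of variables gives
$$V^\xi(u)=-\int_Q\pi(x,u(x))\,dx+s_j^{k+2}\sum_{a,i}V^{\xi_{a,i}}(u_{a,i}).\tag{4}$$
Cells that the graph of $u$ does not meet contribute zero.

Suppose first that the graph of an admissible $u$ meets $Z$. By (3) and the choice of $\alpha$, the total contribution of the cells is at most
$$2^k\alpha M_j^{-2}\le c_1m_0^{-2d^2}M_{j-1}^{-2}\le c_1m_j^{-2d^2}.$$
Claim 4.8 now gives $V^\xi(u)\le0\le\kappa_j\Phi(\xi)$. If instead the graph avoids $Z$, the bound follows from (4), Lemma 4.6 and the induction hypothesis.

For equality, choose $a$ and $S$ attaining the maximum in Definition 3.1. For each $i\in S$, take a regular function that attains equality for $\xi_{a,i}$. Lemma 4.7 combines these into a regular function that pays no penalty in (4) and meets no other cell. $\square$

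### 4.3 From rewards to sets

Let $\Omega=[-4k,4k]^k$ and $H=16k^3+2$. Translations and dilations preserve convexity. We may therefore assume that $f\ge f_0>0$ on $\Omega\times[-H,H]$. Put $\theta=f_0/(\ell+2)$.

**Lemma 4.11.** *For every $\varepsilon>0$, one can assign a set $F_\xi$ to each input $\xi$ of depth $\ell$ so that a query to $F_\xi$ can be answered by reading at most two bits of $\xi$, and*
$$\Big|\operatorname{dist}(F_\xi)-\Big(\tfrac12-\theta\operatorname{vol}(\Omega)-\theta\kappa_\ell\Phi(\xi)\Big)\Big|\le\varepsilon.$$

*Proof.* Let $\psi(y)=\min(1,(2-|y|)_+)$, and define
$$\Psi(x,z)=\mathbf 1_\Omega(x)\,\psi(z-|x|^2)+G^\xi(x,\,z-|x|^2),\qquad \Psi(x,\pm\infty)=0.$$
This function is nonnegative, is $(\ell+2)$-Lipschitz in $z$, and vanishes outside $\Omega\times(-H,H)$.

Let $\lambda_x$ be the measure $f(x,z)\,dz$ on the vertical line over $x$, and let $\bar f(x)$ be its total mass. Lines of zero or infinite mass carry no probability, and we leave $F_\xi$ empty on them. For every interval $I$ with endpoints $z\le z'$,
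$$\theta\,|\Psi(x,z')-\Psi(x,z)|\le\lambda_x(I).\tag{5}$$

**The construction.** Let $T=\lceil4/\varepsilon\rceil$. Cut each vertical line into $T$ intervals of equal mass, independently of $\xi$. In each such interval $I$, with endpoints $z\le z'$, let $F=F_\xi$ consist of an initial segment chosen so that
$$\lambda_x(I\setminus F)-\lambda_x(I\cap F)=\theta\,\big(\Psi(x,z')-\Psi(x,z)\big).\tag{6}$$
This is possible by (5). Membership in $F$ depends on two values of $\Psi$, and hence on at most two bits of $\xi$.

Summing (6) over a whole line gives $\lambda_x(F)=\bar f(x)/2$. An arbitrary interval is a union of whole intervals of the partition and at most two partial ones. By (5), it therefore satisfies (6) up to an error of $4\bar f(x)/T$.

For a convex set $K$, let $z_-(x)$ and $z_+(x)$ be the endpoints of its section over $x$. Set both to $+\infty$ if the section is empty. Integrating over $x$, we get
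$$\Big|\mathcal D(F\triangle K)-\tfrac12+\theta\int\big(\Psi(x,z_-(x))-\Psi(x,z_+(x))\big)\,dx\Big|\le\varepsilon.\tag{7}$$
It remains to show that the maximum of the integral in (7) is $\operatorname{vol}(\Omega)+\kappa_\ell\Phi(\xi)$.

**Attaining the value.** Take the regular function $u$ from Lemma 4.10, and let $K=\{(x,z):z\ge u(x)+|x|^2\}$. This set is convex. Since $z_+=\infty$ and $\psi(u)=1$, the integral equals $\operatorname{vol}(\Omega)+\kappa_\ell\Phi(\xi)$.

**No convex set does better.** Let $K$ be any convex set. As $\Psi\ge0$, we may drop the term containing $z_+$. The function $\chi=\max(z_-,-H)$ is convex, and $\Psi(x,\chi(x))=\Psi(x,z_-(x))$. Put $u=\chi-|x|^2$, and consider the $2^k$ unit cubes in the corners of $\Omega$.

If $|u|\ge2$ throughout one of these cubes, the integral is at most
$$\operatorname{vol}(\Omega)-1+2^k\alpha\le\operatorname{vol}(\Omega).$$

Otherwise, each corner cube contains a point at which $\chi\le H$. The convex hull of these points contains $[-(4k-1),4k-1]^k$, and hence contains $B(0,3\sqrt k)$. So $|u|\le2H$ on that ball. By Proposition 2.1, $u$ is admissible on $Q$. Lemma 4.10 then bounds the integral by $\operatorname{vol}(\Omega)+\kappa_\ell\Phi(\xi)$. $\square$

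### 4.4 Wrapping up: proof of Theorem 4.1 and corollaries on learning and images

Given a large number $M$, define
$$m_j=\min\Big\{\big\lfloor m_0M_{j-1}^{1/d^2}\big\rfloor,\ \max\big(m_0,\lceil M/M_{j-1}\rceil\big)\Big\},$$
and stop at the first $\ell$ with $M_\ell\ge M$. Then (3) holds, and $M\le M_\ell\le m_0M$. We have $M_1\ge2$, and $M_j\ge M_{j-1}^{1+1/d^2}$ for $j<\ell$. Hence $\ell=O(\log\log M)$.

Take $P$, $\mathcal Y_0$ and $\mathcal Y_1$ from Theorem 3.2. For some $C_1=C_1(d)\ge1$ and all large $M$,
$$\gamma:=\theta\kappa_\ell\,8^{-\ell}P\ \ge\ \frac{M^{-2}}{\log^{C_1}M},\qquad c_0^\ell M_\ell^{k+2}\ \ge\ \frac{M^{d+1}}{\log^{C_1}M}.$$
Choose $M=\varepsilon^{-1/2}/\log^{C_1}(1/\varepsilon)$. For small $\varepsilon$, this gives $\gamma\ge10\varepsilon$. Put
$$\varepsilon_1=\tfrac12-\theta\operatorname{vol}(\Omega)-\theta\kappa_\ell P+\varepsilon.$$
By Lemma 4.11, $\operatorname{dist}(F_\xi)\le\varepsilon_1$ on the support of $\mathcal Y_1$. On the support of $\mathcal Y_0$,
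$$\operatorname{dist}(F_\xi)\ge\varepsilon_1+\gamma-2\varepsilon\ge\varepsilon_1+8\varepsilon.$$

An algorithm that makes $q$ queries and succeeds with probability $3/5$ therefore distinguishes $\mathcal Y_0$ from $\mathcal Y_1$ with advantage $1/5$, while reading at most $2q$ bits. Theorem 3.2 gives
$$q\ge\tfrac1{10}\,c_0^\ell M_\ell^{k+2}\ge\varepsilon^{-(d+1)/2}\big/\log^C(1/\varepsilon)$$
for a suitable $C=C(d)$. This completes the proof of Theorem 4.1. $\square$

**Corollary 4.12.** *For $d\ge4$ and locally positive $\mathcal D$, every $\varepsilon$-additive distance approximator for convexity makes $\widetilde\Omega(\varepsilon^{-(d+1)/2})$ queries. So does every proper agnostic learner of convex sets with accuracy $\varepsilon$.*

*Proof.* An approximator directly solves the problem in Theorem 4.1. Given a learner, run it to obtain $K$. Then estimate $\mathcal D(F\triangle K)$ within $\varepsilon$, with failure probability $1/15$, using $O(\varepsilon^{-2})$ further queries. This also solves that problem with probability $3/5$. The extra queries are negligible because $(d+1)/2>2$. $\square$

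An image $I\subseteq[n]^d$ is *convex* if it contains every grid point in its convex hull. The distance between two images is the fraction of pixels on which they differ.

**Corollary 4.13.** *For $d\ge4$ and all $n\ge n_0(d,\varepsilon)$, approximating the distance from an image on $[n]^d$ to convexity within $\varepsilon$ requires $\widetilde\Omega(\varepsilon^{-(d+1)/2})$ queries.*

*Proof.* Let $\mathcal D$ be uniform on $[0,1]^d$. There are finitely many sets $F_\xi$. Within the cube, each is a finite union of regions between graphs of piecewise continuous functions, so its boundary has volume zero. Let $I_\xi=\{p\in[n]^d:p/n\in F_\xi\}$.

The convex images are exactly the traces of convex sets on the grid. The boundary of a convex set meets $O(n^{d-1})$ grid cubes, and the boundary of $F_\xi$ meets $o(n^d)$ of them. So for large $n$, the distance from $I_\xi$ to convexity is within $\varepsilon$ of $\operatorname{dist}(F_\xi)$. The two cases of Theorem 4.1 remain separated by $6\varepsilon$. $\square$

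## 5 Distance Approximation from Random Samples

For completeness, we derive the matching upper bound. Let $\mathcal D_q$ be the empirical distribution of independent samples $X_1,\dots,X_q$ from $\mathcal D$.

**Theorem 5.1 (Kur, Dagan and Rakhlin [KDR19]).** *For $d\ge4$ and log-concave $\mathcal D$ on $\mathbb R^d$,*
$$\Delta_q:=\mathbb E\sup_{K\text{ convex}}|\mathcal D_q(K)-\mathcal D(K)|=O_d\big(q^{-2/(d+1)}\big).$$

**Corollary 5.2.** *In this setting, $O(\varepsilon^{-(d+1)/2})$ samples suffice for $\varepsilon$-additive distance approximation and for proper agnostic learning.*

*Proof.* Let $\sigma_1,\dots,\sigma_q$ be independent uniform signs, and put
$$R=\mathbb E\sup_K\Big|\frac1q\sum_i\sigma_i\mathbf 1_K(X_i)\Big|.$$
The standard symmetrization inequalities [VW96, Section 2.3] give $R\le2\Delta_q+q^{-1/2}$.

Now $\mathbf 1_{F\triangle K}=\mathbf 1_F+(1-2\cdot\mathbf 1_F)\mathbf 1_K$. Multiplying $\sigma_i$ by $1-2\cdot\mathbf 1_F(X_i)$ does not change the distribution of the signs. Symmetrization therefore gives
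$$\mathbb E\sup_K|\mathcal D_q(F\triangle K)-\mathcal D(F\triangle K)|\le q^{-1/2}+2R=O\big(q^{-2/(d+1)}\big).$$
By Markov's inequality, for a suitable $q=O(\varepsilon^{-(d+1)/2})$ the supremum is at most $\varepsilon/2$ with probability $2/3$. Output a convex set that minimizes $\mathcal D_q(F\triangle K)$, together with the minimum value. $\square$

Corollaries 4.12 and 5.2 together prove Theorem 1.1.
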